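\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Problem}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\gen}{\mathrm{gen}}

\begin{document}

\title{Non-Generic Unramified Representations of Covering Groups through the Residue Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G^{(r)}$ be a tame metaplectic cover of degree $r$. We give a short proof of Ginzburg's theorem on the principal series whose unramified vector has no nonzero Whittaker function, for $GL_n^{(r)}$ with $r\ge n-1$ and for $G_2^{(r)}$ with $r\ge 3$. The proof evaluates a single integral in one variable and involves no Gauss sums. It also corrects Ginzburg's description for $G_2^{(3)}$, and shows that his conjecture fails for $G_2^{(2)}$.
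\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Let $F$ be a non-archimedean local field whose residue field has $q$ elements, and let $G$ be a split reductive group over $F$. The formula of Casselman and Shalika \cite{C-S} shows exactly when the Whittaker function of the unramified vector in a principal series of $G$ vanishes identically.

On an $r$-fold cover $G^{(r)}$, the principal series $I(\chi)$ attached to an unramified character $\chi$ carries several Whittaker functionals. Write $\pi$ for the subrepresentation of $I(\chi)$ generated by the unramified vector, and call $\pi$ generic if one of these functionals is nonzero on it. Ginzburg \cite{G} raised the following question.
\begin{problem}
For which $\chi$ does $\pi$ fail to be generic?
\end{problem}

Every root $\alpha$ determines a number $z_\alpha(\chi)$, defined in Section \ref{basic}. When $z_\alpha(\chi)=q$ for all simple roots, $\pi$ is called a Theta representation. The Whittaker functionals of these representations were studied in \cite{K-P} and \cite{Gao1}. Ginzburg proposed that they account for all the examples.
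\begin{conjecture}[\cite{G}]\label{conj1}
Exclude the special covers $Sp_{2n}^{(2)}$, $SO_{2n+1}^{(2)}$, $F_4^{(2)}$ and $G_2^{(3)}$. Then $\pi$ is non-generic if and only if it embeds in a representation parabolically induced from a non-generic Theta representation of a Levi subgroup, possibly $G$ itself.
\end{conjecture}

The main theorem of \cite{G} settles this for $GL_n^{(r)}$ with $r\ge n-1$ and for $G_2^{(r)}$ with $r\ge3$, where the special cover $G_2^{(3)}$ receives its own description. We prove it in the following explicit form. The short and long simple roots of $G_2$ are denoted by $a$ and $b$.
\begin{theorem}\label{th1}
\begin{enumerate}
\item[(i)] For $GL_n^{(r)}$ with $r\ge n$, and for $G_2^{(r)}$ with $r\ge 7$, $r\ne9$, the representation $\pi$ is always generic.
\item[(ii)] For $GL_n^{(n-1)}$, and for $G_2^{(r)}$ with $r=4,5,6,9$, a non-generic $\pi$ is a Theta representation.
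\item[(iii)] For $G_2^{(3)}$, if $\pi$ is non-generic then either $z_\alpha(\chi)=q$ for a short positive root $\alpha$, or $z_b(\chi)=q$ and $z_a(\chi)$ is a primitive cube root of unity.
\end{enumerate}
In particular, Conjecture \ref{conj1} holds for the groups in {\rm(i)} and {\rm(ii)}.
\end{theorem}

For $G_2^{(3)}$ it is asserted in \cite{G} that non-genericity forces $z_a(\chi)=q$. That assertion is false, and (iii) is its corrected form: the next result shows that the list cannot be shortened. It also decides the case of $G_2^{(2)}$, which \cite{G} leaves open.
\begin{theorem}\label{th2}
Every character allowed by Theorem \ref{th1}{\rm(ii)} or {\rm(iii)} gives a non-generic $\pi$. For $G_2^{(2)}$, the representation $\pi$ is non-generic when $z_a(\chi)=q$ and $z_b(\chi)$ is a primitive cube root of unity. Hence Conjecture \ref{conj1} fails for $G_2^{(2)}$.
\end{theorem}

The proof in \cite{G} computes Whittaker functions. It uses Gelfand--Tsetlin patterns and chains of intertwining operators for $GL_n$, and a long evaluation of integrals in six variables for $G_2$. Our method is to detect genericity on the finite group over the residue field. In Section \ref{model} we identify the vectors fixed by the pro-$p$ Iwahori subgroup with Laurent polynomials, for all $\chi$ at once. In Section \ref{finite} we show that $\pi$ is non-generic exactly when the polynomials which generate generic representations of the finite group vanish at $\chi$. Some of these polynomials can be written down at sight: a monomial proves (i), and binomials prove (ii). This is done in Section \ref{prth}. Section \ref{conv} proves Theorem \ref{th2} and is not needed for Theorem \ref{th1}.

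The closest earlier work is the note of Karasiewicz \cite{Ka}. He explains genericity for covers of high degree by the presence of a regular principal series of the finite group, and our proof of (i) is that argument in concrete form. He relies on metaplectic Moy--Prasad theory and on the study of the Gelfand--Graev module by Gao, Gurevich and Karasiewicz \cite{G-G-K}, from which he deduces a version of our Proposition \ref{prop2}. We replace these inputs by direct arguments, and we treat characters with a nontrivial stabilizer, as (ii) and (iii) require. For linear groups, this way of testing genericity goes back to \cite{B-M}; see also \cite{Ch-S}. Proposition \ref{prop1} is a form of the Bernstein relation of \cite{G-G-K}. Its operators are variants of those in \cite{C-G-P} and \cite{P-P}, and we derive it by Casselman's method \cite{C}, in the universal setting of \cite{H-K-P}. Finally, a refinement of Conjecture \ref{conj1} for certain regular $\chi$ appears in \cite{Gao2}, and the generic irreducible representations of $GL_n^{(r)}$ are classified in \cite{G-W-Z}. We use neither result.

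\section{Basic Definitions and Notations}\label{basic}
Let $\OO$ be the ring of integers of $F$, with uniformizer $\varpi$ and residue field $\kappa$. As in \cite{G}, we work in the tame case: $r$ is prime to $q$, the field $F$ contains the group $\mu_r$ of all $r$-th roots of unity, and the $r$-th Hilbert symbol satisfies $(\varpi,\varpi)=1$. We fix an embedding $\mu_r\subset\CC^*$.

From now on $G$ is $GL_n$ or $G_2$. Let $B=TU$ be a Borel subgroup, $B^-$ its opposite, $W$ the Weyl group, $w_0$ the longest element, and $Y$ the cocharacter lattice. The cover $G^{(r)}$ is that of \cite{G}. It is attached to a $W$-invariant quadratic form $Q$ on $Y$, whose bilinear form satisfies $B_Q(\alpha^\vee,y)=Q(\alpha^\vee)\langle\alpha,y\rangle$. Put $n_\alpha=r/\gcd(r,Q(\alpha^\vee))$. Then $n_\alpha=r$, except that $n_\alpha=r/3$ for the short roots of $G_2$ when $3\mid r$.

We recall the structure of the cover; see for instance \cite[Section 2]{G-G-K}. The group $K=G(\OO)$ and the root subgroups $x_\alpha(F)$ lift compatibly to $G^{(r)}$. The standard lifts $w_\alpha\in K$ of the reflection $s_\alpha$ and $h_\alpha(u)$ of $\alpha^\vee(u)$ satisfy
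\begin{equation}\label{rel}
w_\alpha x_\alpha(u)=x_\alpha(-u^{-1})h_\alpha(u^{-1})x_{-\alpha}(u^{-1}),\qquad
h_\alpha(u)h_\alpha(v)=(u,v)^{Q(\alpha^\vee)}h_\alpha(uv).
\end{equation}
Lifts of $y'(u)$ and $y(v)$ have commutator $(u,v)^{B_Q(y',y)}$. Since $(\varpi,\varpi)=1$, there are lifts $t_y$ of $y(\varpi)$ such that $t_yt_{y'}=t_{y+y'}$, and such that $t_{\alpha^\vee}=h_\alpha(\varpi)$ and $w_\alpha t_yw_\alpha^{-1}=t_{s_\alpha y}$ for simple $\alpha$.

Let $A=\CC[Y]$, with basis $e^y$, and put $z_\alpha=e^{n_\alpha\alpha^\vee}$. This is a genuine representation of $T^{(r)}$, in which $t_y$ multiplies by $e^y$, and $T(\OO)$ acts on $e^y$ by the character
$$\xi_y(y'(\epsilon))=(\epsilon,\varpi)^{B_Q(y',y)}\qquad(y'\in Y,\ \epsilon\in\OO^*).$$
Let $\Lambda=\{y:\xi_y=1\}$. We call the elements of $e^y\CC[\Lambda]$ \emph{homogeneous of weight $\xi_y$}. A root $\alpha$ is \emph{singular} for $\xi_y$ if $\xi_y\circ\alpha^\vee=1$, that is, if $n_\alpha$ divides $\langle\alpha,y\rangle$.

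The intersection of $\Lambda$ with the coroot lattice is the span $L$ of the $n_\alpha\alpha^\vee$. Indeed, for $GL_n$ the pairings of an element of the coroot lattice with the standard basis are its coordinates, up to sign. For $G_2$, both $\Lambda$ and $L$ have index $n_an_b$ in $Y$. So the stabilizer of $\xi_y$ in $W$ is the image of the stabilizer of $y$ in the affine Weyl group $L\rtimes W$. A point stabilizer in an affine Weyl group is generated by reflections \cite[V.3.3]{Bou}. Hence \emph{the stabilizer of $\xi_y$ is generated by the reflections in its singular roots.}

An unramified genuine character of the center of $T^{(r)}$ amounts to a character $\chi$ of $\Lambda$. The corresponding irreducible representation of $T^{(r)}$ is $A_\chi=A\otimes_{\CC[\Lambda],\chi}\CC$, and $I(\chi)$ is its normalized induction from $B^{(r)}$, as in \cite{K-P}. We extend $\chi$ to $Y$ in any way, and regard elements of $A$ as functions on $\mathrm{Hom}(Y,\CC^*)$. A homogeneous $P$ then maps to zero in $A_\chi$ if and only if $P(\chi)=0$. In the coordinates which \cite{G} uses for $G_2$, we have $z_a(\chi)=(\chi_1/\chi_2)^{n_a}$ and $z_b(\chi)=\chi_2^r$.

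The Whittaker functionals on $I(\chi)$ are the coordinates of
$$J(f)=\int_Uf(w_0u)\psi(u)^{-1}du\ \in A_\chi,$$
defined in general by analytic continuation. All non-degenerate characters $\psi$ of $U$ are conjugate under $T$, so genericity does not depend on $\psi$. We choose $\psi$ trivial on $x_\alpha(\varpi\OO)$ and nontrivial on $x_\alpha(\OO)$ for each simple $\alpha$. The groups $\OO$ and $U(\OO)$ have volume one.

\section{A Polynomial Model}\label{model}
Write $\overline G,\overline B,\overline U$ for the groups of $\kappa$-points. Let $K_1$ be the kernel of $K\to\overline G$, and let $I_1$ be the preimage of $\overline U$. For simple $\alpha$, the operator
$$\tau_\alpha=q^{-1}\sum_{u\in\kappa}x_\alpha(u)w_\alpha$$
acts on the $\overline U$-fixed vectors of any representation of $\overline G$. We use the following standard consequences of the Bruhat decomposition \cite[Chapter 10]{Car}. The product $\tau_w$ of the $\tau_\alpha$ along a reduced word for $w$ acts by applying a representative of $w$ and averaging over $\overline U$. It takes weight $\xi$ to weight $w\xi$. If $p_\xi\in\CC[\overline G]$ is the projector onto the $\overline U$-fixed vectors of weight $\xi$, then the algebra $H_\xi=p_\xi\CC[\overline G]p_\xi$ is spanned by the $\tau_wp_\xi$ with $w\xi=\xi$. Finally, $\tau_\alpha^2=q^{-1}$ in a weight $\xi_y$ for which $\alpha$ is not singular.

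Define $f_0:G^{(r)}\to A$ by $f_0(tuk)=\delta_B^{1/2}(t)\,t\cdot e^0$, for $t\in T^{(r)}$, $u\in U$ and $k\in K$. Let $S$ be the span of its right translates $gf_0$. By the Iwasawa decomposition, the vectors $ut_yf_0$ span $S$. Composition with $A\to A_\chi$ maps $S$ onto $\pi$.

\begin{proposition}\label{prop1}
The map $f\mapsto f(1)$ is a $T(\OO)$-equivariant bijection $S^{I_1}\to A$. Under this identification, for $\alpha$ simple and $P$ homogeneous of weight $\xi_y$,
\begin{equation}\label{tau}
(1-z_\alpha)\,\tau_\alpha P=(1-q^{-1}z_\alpha)\,s_\alpha(P)-(1-q^{-1})\,e^{m\alpha^\vee}P,
\end{equation}
where $1\le m\le n_\alpha$ and $m\equiv-\langle\alpha,y\rangle$ modulo $n_\alpha$.
\end{proposition}

We record two ways of reading \eqref{tau}. With $k=\lfloor\langle\alpha,y\rangle/n_\alpha\rfloor$, it gives
\begin{equation}\label{mono}
\tau_\alpha e^y=\begin{cases}
e^{s_\alpha y}\bigl(1+(1-q^{-1})\sum_{i=1}^kz_\alpha^i\bigr)&\text{if }k\ge0,\\
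q^{-1}e^{s_\alpha y}&\text{if }k=-1.
\end{cases}
\end{equation}
If $\alpha$ is singular for the weight of $P$, then $m=n_\alpha$, and so
\begin{equation}\label{sign}
\tau_\alpha P=-q^{-1}P\iff(1-q^{-1}z_\alpha)\,s_\alpha(P)=(z_\alpha-q^{-1})P.
\end{equation}
The right side of \eqref{sign} holds whenever $P=(1-q^{-1}z_\alpha)E$ with $s_\alpha(E)=z_\alpha E$.

\begin{proof}
For $f\in S$ let $M(f)=\int_Ff(w_\alpha x_\alpha(u))\,du$, where the contributions of the shells $|u|=q^j$ are added as a formal series in $e^{\alpha^\vee}$. Suppose that $f$ is fixed by $x_{-\alpha}(\varpi^j\OO)$ and that $P=f(1)$ has weight $\xi_y$. For $u^{-1}=\varpi^j\epsilon$ with $\epsilon$ a unit, \eqref{rel} gives
$$f(w_\alpha x_\alpha(u))=q^{-j}h_\alpha(\varpi^j\epsilon)P=q^{-j}(\epsilon,\varpi)^{Q(\alpha^\vee)(j+\langle\alpha,y\rangle)}e^{j\alpha^\vee}P.$$
The $j$-th shell therefore contributes $(1-q^{-1})e^{j\alpha^\vee}P$ if $j\equiv m$ modulo $n_\alpha$, and zero otherwise. By linearity the series makes sense for every $f\in S$. If $f$ is fixed by $I_1$, the computation applies to all $j\ge1$, and
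\begin{equation}\label{int}
M(f)=f(w_\alpha)+(1-q^{-1})\frac{e^{m\alpha^\vee}}{1-z_\alpha}\,P.
\end{equation}
In particular $M(f_0)=(1-q^{-1}z_\alpha)/(1-z_\alpha)$. A change of variable shows that $M(uf)=M(f)$ for $u\in U$, and that $M(t_yf)=\delta_B^{1/2}(t_y)e^{s_\alpha y}M(f)$. The map $f\mapsto s_\alpha(f(1))$ obeys the same two rules. Hence $M(f)=M(f_0)\,s_\alpha(f(1))$ on all of $S$. Since $f(w_\alpha)=(\tau_\alpha f)(1)$, comparison with \eqref{int} yields \eqref{tau} for the values at the identity.

If $f\in S^{I_1}$ and $f(1)=0$, it follows that $f(w)=(\tau_wf)(1)=0$ for every $w$. As $G=BWI_1$, we get $f=0$.

It remains to see that every monomial is a value. If $y$ is dominant, then $t_yf_0$ is fixed by $I_1\cap B^-$. By the Iwahori factorization, its average over $U(\OO)$ lies in $S^{I_1}$, and the value of this average is $\delta_B^{1/2}(t_y)e^y$. A non-dominant $y'$ can be written as $s_\alpha y$ with $\alpha$ simple and $\langle\alpha,y\rangle>0$. By \eqref{mono}, each exponent in $\tau_\alpha e^y-e^{y'}$ is either $y$ or shorter than $y'$, for a $W$-invariant Euclidean norm. We conclude by induction on the norm, and then on the number of positive roots which are negative on $y'$.
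\end{proof}

\section{Reduction to the Residue Field}\label{finite}
The character $\psi$ descends to $\overline U$. An irreducible representation of $\overline G$ is called generic if it contains a nonzero $\psi$-eigenvector. Let $S_\gen$ be the sum of the generic irreducible $\overline G$-submodules of $S^{K_1}$, and let $A_\gen\subset A$ correspond to its $\overline U$-fixed vectors. Then $A_\gen$ is spanned by homogeneous elements and is stable under every $\tau_\alpha$.

\begin{proposition}\label{prop2}
The representation $\pi$ is non-generic if and only if every element of $A_\gen$ vanishes at $\chi$.
\end{proposition}
\begin{proof}
Let $f\in\pi^{K_1}$ be a nonzero $\psi$-eigenvector. If $w\ne w_0$, some simple $\alpha$ has $w\alpha>0$. Then $f(w)=f(wx_\alpha(u))=\psi(x_\alpha(u))f(w)$ for all $u\in\OO$, so $f(w)=0$. Thus $f$ is supported on the preimage of $Bw_0I_1=Bw_0U(\OO)$, and $J(f)=f(w_0)\ne0$.

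Conversely, if $\pi$ is generic then $J$ is nonzero on the image of some $t_yf_0$. This vector is fixed by $x_\alpha(\varpi^{\langle\alpha,y\rangle}\OO)$, so $y$ is dominant, and the vector is fixed by $K_1\cap B^-$. Averaging it over $U(\OO)$ against $\psi^{-1}$ gives a $\psi$-eigenvector in $\pi^{K_1}$ with the same value of $J$.

Hence $\pi$ is generic if and only if $S_\gen$ has nonzero image in $\pi$. Since $G=BK$ and $S_\gen$ is stable under $K$, this means that $f(1)$ has nonzero image in $A_\chi$ for some $f\in S_\gen$. Averaging $f$ over $\overline U$ does not change $f(1)$, so these values form $A_\gen$.
\end{proof}

\begin{proposition}\label{prop3}
Let $P\in A$ be homogeneous of weight $\xi$. If $P\in A_\gen$, then $\tau_\alpha P=-q^{-1}P$ for every simple root $\alpha$ which is singular for $\xi$. Conversely, $P\in A_\gen$ in each of the following cases:
\begin{enumerate}
\item[(a)] no root is singular for $\xi$;
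\item[(b)] the only singular positive root is a simple root $\alpha$, and $\tau_\alpha P=-q^{-1}P$;
\item[(c)] $G^{(r)}=G_2^{(3)}$, $\xi\ne1$, and $\tau_a$ acts by $-q^{-1}$ on both $P$ and $\tau_bP$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\gamma$ be a generic irreducible representation of $\overline G$, let $v\in\gamma$ be $\overline U$-fixed of weight $\xi$, and let $\alpha$ be simple and singular. The average of $v$ over the subgroup $SL_2(\kappa)$ attached to $\alpha$ is $(v+q\tau_\alpha v)/(q+1)$. It is an eigenvector for the parabolic subgroup generated by $\overline B$ and $w_\alpha$. If it were nonzero, $\gamma$ would embed in a space of functions on $\overline G$ which are left invariant under $\overline U$ and $w_\alpha$, and transform on the left by a character of $T(\kappa)$. A $\psi$-eigenvector in that space is supported on $\overline Bw_0\overline U$, as in the previous proof, and so is zero by the invariance under $w_\alpha$. Therefore $\tau_\alpha v=-q^{-1}v$. This proves the first assertion.

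The representation $Ind_{\overline B}^{\overline G}\xi$ has a nonzero $\psi$-eigenvector, supported on $\overline Bw_0\overline U$. By Frobenius reciprocity, we can thus choose $\gamma$ and $v$ as above with $v\ne0$. The algebra $H_\xi$ consists of scalars in case (a), and is generated by $\tau_\alpha$ in case (b). In case (c) the singular roots are the short ones. With $s'=s_bs_as_b$, the stabilizer of $\xi$ consists of $1,s_a,s',s_as',s's_a,s_as's_a$. These words are reduced, so $H_\xi$ is generated by $\tau_a$ and $\tau_b\tau_a\tau_b$. They act on both $P$ and $v$ by $-q^{-1}$ and $-q^{-2}$, since $\tau_b^2=q^{-1}$.

In each case, then, $H_\xi$ acts on $P$ and on $v$ by the same character. So $(P,v)\in S^{K_1}\oplus\gamma$ generates a $\overline G$-module on which $p_\xi$ has rank one. By complete reducibility this module is irreducible. It projects onto $\gamma$, and hence $P$ is zero or generates a copy of $\gamma$.
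\end{proof}

\section{The proof of Theorem \ref{th1}}\label{prth}
Propositions \ref{prop2} and \ref{prop3}, together with \eqref{sign}, give two rules.
\begin{enumerate}
\item[(A)] If no root is singular for $\xi_y$, then $e^y\in A_\gen$. Hence $\pi$ is generic for every $\chi$.
\item[(B)] Let $\alpha$ be simple, with $\langle\alpha,y\rangle=-n_\alpha$, and suppose that no other positive root is singular for $\xi_y$. Then $(1-q^{-1}z_\alpha)e^y\in A_\gen$. Hence $z_\alpha(\chi)=q$ whenever $\pi$ is non-generic.
\end{enumerate}

\subsection{The proof in the case $G=GL_n$}
Here $Y=\mathbb Z^n$, and the singular roots correspond to pairs of coordinates of $y$ which are congruent modulo $r$. For $r\ge n$, apply (A) to $y=(1,2,\ldots,n)$. For $r=n-1$ and $1\le i<n$, take $y_i=0$ and $y_{i+1}=r$, and let the other coordinates be $1,\ldots,r-1$. Then (B) applies to the $i$-th simple root. So a non-generic $\pi$ is a Theta representation.

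\subsection{The proof in the case $G=G_2$ and $r\ge4$}
Write $y=(i,j)$ if $\langle a,y\rangle=i$ and $\langle b,y\rangle=j$. Every pair of integers occurs, and
$$a^\vee=(2,-3),\quad b^\vee=(-1,2),\quad s_a(i,j)=(-i,3i+j),\quad s_b(i,j)=(i+j,-j).$$
The table lists the values of the positive roots on three choices of $y$. A root is singular when its entry is zero modulo the indicated number.
$$\begin{array}{c|c|c}
y&a,\ a+b,\ 2a+b\pmod{n_a}&b,\ 3a+b,\ 3a+2b\pmod r\\ \hline
(1,1)&1,\ 2,\ 3&1,\ 4,\ 5\\
(-n_a,1)&0,\ 1,\ 1&1,\ 1,\ 2\\
(1,-r)&1,\ 1,\ 2&0,\ 3,\ 3
\end{array}$$
For $r\ge7$, $r\ne9$, rule (A) applies to the first row. This completes (i).

Now let $\pi$ be non-generic. Rule (B) applies to the second row for $r=4,5,6,9$, and gives $z_a(\chi)=q$. It applies to the third row for $r=4,5,9$, and gives $z_b(\chi)=q$. For $r=6$ we have $n_a=2$, and the element of $A_\gen$ supplied by the second row is $e^{(-2,1)}-q^{-1}e^{(2,-5)}$. By \eqref{mono}, its image under $\tau_b$ is
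$$e^{(-1,-1)}-q^{-2}e^{(-3,5)}=e^{(-1,-1)}(1-q^{-2}z_az_b).$$
This also vanishes at $\chi$, so again $z_b(\chi)=q$. This completes (ii).

The proof of (A) applies without change to a Levi subgroup. Take $y$ on which every simple root equals $1$. For the groups in (i) and (ii), and also for $G_2^{(2)}$, no root of a proper standard Levi subgroup is singular for $\xi_y$. So the Theta representations of these subgroups are generic, and only $G$ itself can occur in Conjecture \ref{conj1}. The conjecture thus says that a non-generic $\pi$ is a Theta representation, which we have proved in cases (i) and (ii).

\subsection{The proof in the case $G=G_2$ and $r=3$}
Here $n_a=1$, $n_b=3$, $z_{a+b}=z_az_b=e^{(-1,3)}$ and $z_{2a+b}=z_a^2z_b=e^{(1,0)}$. Put
\begin{align*}
D&=z_{2a+b}^{-1}(1-q^{-1}z_a)(1-q^{-1}z_{a+b})(1-q^{-1}z_{2a+b}),\\
R&=e^{(-1,1)}+e^{(1,-2)}+q^{-1}e^{(0,1)}=e^{(-1,1)}(1+z_a+q^{-1}z_a^2z_b),\\
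R'&=e^{(0,-1)}+q^{-1}e^{(-1,2)}+q^{-1}e^{(1,-1)}=e^{(0,-1)}(1+q^{-1}z_az_b+q^{-1}z_a^2z_b).
\end{align*}
By \eqref{mono} we have $\tau_bR=R'$. Since $D\in\CC[\Lambda]$ is fixed by $s_b$, formula \eqref{tau} gives $\tau_b(DR)=DR'$. The reflection $s_a$ fixes $R$ and $R'$, and multiplies $D/(1-q^{-1}z_a)$ by $z_a$. By \eqref{sign}, $\tau_a$ acts on $DR$ and $DR'$ by $-q^{-1}$. Both therefore lie in $A_\gen$, by Proposition \ref{prop3}(c).

Let $\pi$ be non-generic. If $D(\chi)=0$, we have the first alternative in (iii). Otherwise $R(\chi)=R'(\chi)=0$. Subtracting the two expressions in parentheses gives $z_b(\chi)=q$, and then $1+z_a(\chi)+z_a(\chi)^2=0$. This completes the proof of Theorem \ref{th1}.\qed

\smallskip
For comparison, $DR'$ is a monomial times the value $W^{(3)}(e)$ in \cite[Proposition 2]{G}. Likewise $DR$ matches the formula for $W^{(3)}_{(0,2)}(e)$ in \cite[Proposition 4]{G}, whose proof is omitted there, except for the coefficient of $\chi_1^5\chi_2^4$ inside its bracket. This accounts for the difference between the two descriptions.

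\section{The proof of Theorem \ref{th2}}\label{conv}
Let $P\in A_\gen$ be homogeneous. By Proposition \ref{prop2}, we must show that $P(\chi)=0$. At a point $x\in\mathrm{Hom}(Y,\CC^*)$ with $z_\alpha(x)=q$, where $\alpha$ is simple, \eqref{tau} reads
\begin{equation}\label{atq}
(\tau_\alpha P)(x)=q^{-1}x(m\alpha^\vee)P(x).
\end{equation}
If moreover $\alpha$ is singular for the weight of $P$, the right side is $P(x)$ and the left side is $-q^{-1}P(x)$. In that case $P(x)=0$.

\subsection{Theta representations}
Suppose that $z_\alpha(\chi)=q$ for all simple $\alpha$, and that $P(\chi)\ne0$. By \eqref{atq}, no $\tau_wP$ vanishes at $\chi$. Hence no conjugate of the weight $\xi_y$ of $P$ has a singular simple root, so $\xi_y$ has no singular root at all. For $GL_n^{(n-1)}$ this contradicts the pigeonhole principle. For $G_2$, we can move $y$ by $L\rtimes W$ to a point $(i,j)$ of the open fundamental alcove. Then $i,j\ge1$, $3i+2j<r$ and $2i+j<n_a$. This is impossible for $r=4,5,6,9$.

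\subsection{The group $G_2^{(3)}$}
The root $a$ is singular for every weight, so the common zero set $Z$ of $A_\gen$ contains $\{z_a=q\}$. By \eqref{tau}, if $x\in Z$ and $z_\beta(x)\ne q$ for a simple root $\beta$, then $s_\beta x\in Z$. Since $Z$ is closed, taking $\beta=b$ shows that $Z$ contains $\{z_{a+b}=q\}$. Taking $\beta=a$ then shows that it contains $\{z_{2a+b}=q\}$.

Next let $z_b(\chi)=q$ and $z_a(\chi)=\omega$, a primitive cube root of unity. We may assume that $b$ is not singular for the weight of $P$, so that $m\in\{1,2\}$ in \eqref{atq} with $\alpha=b$. The point $\chi'=s_a\chi$ satisfies $\chi'(b^\vee)=\omega\chi(b^\vee)$, and hence $z_b(\chi')=q$. By \eqref{sign}, passing from $\chi$ to $\chi'$ multiplies the values of both $P$ and $\tau_bP$ by the same nonzero number. Comparing \eqref{atq} at the two points gives $(\omega^m-1)P(\chi)=0$, so $P(\chi)=0$.

\subsection{The group $G_2^{(2)}$}
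Let $z_a(\chi)=q$ and $z_b(\chi)=\omega$, and put $\chi'=s_b\chi$. Then $z_a(\chi')=q\omega^3=q$ and $z_b(\chi')=\omega^{-1}$. By \eqref{tau}, the homogeneous polynomials vanishing at both $\chi$ and $\chi'$ are preserved by $\tau_a$ and $\tau_b$.

One of $i$, $i+j$, $2i+j$ is always even, so every weight is conjugate to one for which $a$ is singular. Each $\tau_\alpha$ is bijective on $A_\gen$, since in each weight either $\tau_\alpha=-q^{-1}$ or $\tau_\alpha^2=q^{-1}$. Hence $P=\tau_wP'$ for some $w\in W$ and some homogeneous $P'\in A_\gen$ for whose weight $a$ is singular. Now $P'$ vanishes at $\chi$ and $\chi'$, and therefore so does $P$.

Thus $\pi$ is non-generic. It does not embed in a Theta representation of $G_2^{(2)}$, because all the $z_\alpha$ are powers of $q$ on the $W$-orbit of the character defining that representation. We saw in Section \ref{prth} that no proper Levi subgroup can occur. So Conjecture \ref{conj1} fails for $G_2^{(2)}$.\qed

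\end{document}
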